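\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\myicon}{$\,\,\,\triangleright$}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
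\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A conservation law and Lipschitz rigidity for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Llarull's rigidity theorem for Lipschitz maps and
$W^{1,p}$-metrics, $p>n$, in all dimensions $n\ge2$. Index theory is applied only
to smooth data on closed manifolds. A limit of harmonic spinors yields a
conservation law, which says that the comparison map is weakly harmonic and hence
continuously differentiable. Together with a Hardy inequality, the same argument
proves the rigidity theorem of Cecchini, Hanke, Schick and Sch\"onlinner for
manifolds with cone-like singularities.
\end{abstract}

\keywords{Scalar curvature bounds, Lipschitz maps, twisted Dirac operators,
harmonic maps, low regularity metrics, cone-like singularities}
\subjclass[2020]{Primary: 53C23, 53C24; Secondary: 53C27, 58E20, 58J20}

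\maketitle
\tableofcontents

\section{Introduction and summary}

How much smoothness is needed to recognize the round sphere from a lower scalar
curvature bound? Write $\Sph^n\subset\R^{n+1}$ for the round unit sphere. In the
smooth category one has the following classical result.

\begin{theorem}[Llarull \cite{Lla}]
A smooth $1$-Lipschitz map of non-zero degree from a closed connected Riemannian
spin $n$-manifold with $\scal\ge n(n-1)$, $n\ge2$, to $\Sph^n$ is an isometry.
For $n\ge3$ it is enough that the map does not increase areas.
\end{theorem}

The question whether the map may be merely Lipschitz is due to Gromov
\cite[Section 4.5]{Gro}. The answer is positive, even for rough metrics. Our main
purpose is to give a simple proof of this fact in the following form.

\begin{theorem}\label{main}
Let $M$ be a closed connected smooth spin manifold of dimension $n\ge2$. Let $g$
be a Riemannian metric on $M$ of class $W^{1,p}$, $p>n$, with
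$\scal_g\ge n(n-1)$ as a distribution. Let $f\colon(M,d_g)\to\Sph^n$ be a
Lipschitz map of non-zero degree which is area non-increasing almost everywhere.
If $n=2$, suppose also that $f$ is $1$-Lipschitz.

Then $f$ is a $C^1$-diffeomorphism and a metric isometry.
\end{theorem}

\begin{reminder}\label{reminder}
The metric $g$ is H\"older continuous, and $d_g$ is its path metric. The
differential $df$ exists almost everywhere and is essentially bounded. The area
condition means that the operator norm of $\Lambda^2df$ is at most $1$ almost
everywhere.

For a smooth metric one has, in coordinates, $\scal_g=\partial_js^j+s^0$. Here
the $s^j$, $1\le j\le n$, are linear and $s^0$ is quadratic in the first
derivatives of $g$, with coefficients depending smoothly on the $g_{ij}$.
Following Lee--LeFloch \cite{LL}, see also \cite[Section 3]{CHS}, for
$g\in W^{1,p}$ and a test function $w$ supported in a chart one puts
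\[
 \pair{\scal_g,w}=\int\Big(-s^j\,\partial_j\big(w\sqrt{\det g}\big)
   +s^0\,w\sqrt{\det g}\Big)\,dx .
\]
The curvature hypothesis is that $\pair{\scal_g,w}\ge n(n-1)\int_Mw\,d\mu_g$ for
all smooth $w\ge0$.
\end{reminder}

Theorem \ref{main} was obtained in several stages.
\begin{enumerate}[label=\myicon]
\item Cecchini, Hanke and Schick \cite{CHS} proved it for even $n$, using index
theory for Dirac operators with rough coefficients and Reshetnyak's theory of
quasiregular maps.
\item Lee and Tam \cite{LT} treated $1$-Lipschitz maps in all dimensions by the
Ricci and harmonic map heat flows. B\"ar \cite{Baer} gave a spinorial proof for
$1$-Lipschitz maps and smooth $g$.
\item Cecchini, Hanke, Schick and Sch\"onlinner \cite[Theorem 1.5]{CHSS} proved
it for odd $n$ and $p>n+1$. They pass to the spherical suspension and develop a
theory of abstract cone operators for this purpose. For the range $p>n$ they
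combine a spectral flow argument with \cite{LT}, see \cite[Corollary 1.4]{CHSS}.
\end{enumerate}

The difficulty is that Llarull's argument only shows $df$ to be an isometry almost
everywhere, and this does not exclude folds. The spinorial proofs for rough
metrics exclude them by controlling the sign of $\det df$. That step uses
chirality, which is the reason for the suspension in odd dimensions.

We do not consider orientations at this step. Llarull's argument produces a
parallel twisted spinor. We observe that the $1$-forms $f^b\,df^a-f^a\,df^b$ are
divergences of $2$-forms built from this spinor, and so are divergence free. This
is the harmonic map equation $-\Delta_gf=nf$. Linear elliptic regularity now gives
$f\in C^1$, and the inverse function theorem applies. The computation, in
Proposition \ref{local}, is local and is the same for all $n$. The spinor itself
is a weak limit of harmonic spinors for smooth approximations of $g$ and $f$.
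The proof occupies Sections \ref{sec:spinors} and \ref{sec:closed}. It needs no
cone operators, suspensions, geometric flows or quasiregular maps, and no elliptic
theory for Dirac operators of rough metrics.

In Section \ref{sec:cones} we apply Proposition \ref{local} to the other rigidity
theorem of \cite{CHSS}.

\begin{definition}\label{cone}
A smooth Riemannian manifold $(N,G)$ without boundary is \emph{compact with
cone-like singularities} if it contains an open subset of the form
\[
 \big((0,\vartheta)\times L,\ dr^2+r^2g_r\big),\qquad L\text{ a closed manifold},
\]
such that $N_\rho:=N\setminus\{r<\rho\}$ is compact for $0<\rho<\vartheta$, and
$g_r$ converges uniformly to a continuous metric $g_0$ on $L$ as $r\to0$.
\end{definition}

For connected $N$ the metric completion $\bar N$ is compact. It adds one
\emph{tip} to $N$ for each component of $L$. A Lipschitz map $f\colon N\to\Sph^n$
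extends to $\bar f\colon\bar N\to\Sph^n$. Let $P\subset\Sph^n$ be the image of the
set of tips, and let $U$ be a union of small disjoint balls around the points of
$P$. If $N$ is oriented of dimension $n$, then $\deg f$ is the degree of
$f\colon(N_\rho,\partial N_\rho)\to(\Sph^n,U)$ for small $\rho$.

\begin{theorem}\label{maincone}
Let $(N,G)$ be a connected spin manifold of even dimension $n\ge4$, compact with
cone-like singularities, and let $\scal_G\ge n(n-1)$. Let $f\colon N\to\Sph^n$ be
a Lipschitz map of non-zero degree which is area non-increasing almost everywhere.

Then $f$ is a smooth Riemannian isometry onto $\Sph^n\setminus P$, and distinct
tips have distinct images.
\end{theorem}

This contains \cite[Theorem 1.8]{CHSS}, where $g_r$ is required to converge in
$C^2$ and conditions are imposed on $\partial_rg_r$ and $\partial_r^2g_r$. The
odd-dimensional counterpart of that theorem is due to Sch\"onlinner \cite{Sch} and
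is not treated here. For related results on $L^\infty$-metrics see \cite{CLZ,WX}.

Several of our ingredients are borrowed. Lemma \ref{algebra} is Llarull's
curvature estimate. The connections $\nabla^t$ and Lemma \ref{index} come from
Llarull for even $n$, and from Getzler \cite{Get} and Li--Su--Wang \cite{LSW} for
odd $n$. See also \cite{Baer}, and \cite{LZ} for a treatment independent of parity.
Almost parallel spinors appear in the stability theorem of Hirsch--Zhang \cite{HZ}.
Kupferman, Maor and Shachar \cite{KMS} prove regularity of almost everywhere
isometries through harmonicity, assuming that $df$ preserves orientation. The
divergence form of the equation for harmonic maps to spheres goes back to Shatah
\cite{Sha} and Chen \cite{Che}, and our $2$-form is modelled on the Witten--Nester
form \cite{Nes}. The potential in Section \ref{sec:cones} follows the method of
Zhang \cite{Zha} and Cecchini \cite{Cec}. To our knowledge, the derivation of the
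harmonic map equation from Llarull's spinor is new.

\section{Twisted spinors and harmonic maps}\label{sec:spinors}

\subsection{The twisted connections}

\begin{setup}\label{setup}
Let
\begin{enumerate}[label=\myicon]
\item $M$ be a connected spin manifold of dimension $n\ge2$, not necessarily
compact,
\item $g$ be a Riemannian metric on $M$ of class $W^{1,p}_\loc$, where
$n<p<\infty$,
\item $f=(f^0,\dots,f^n)\colon M\to\Sph^n$ be locally Lipschitz,
\item $E_0,\dots,E_n$ be Hermitian endomorphisms of a finite-dimensional Hermitian
space $V\ne0$, acting irreducibly, with $E_aE_b+E_bE_a=2\delta_{ab}$.
\end{enumerate}
We put $F:=\sum_af^aE_a$. Then $F^2=1$, and hence $F\,dF=-dF\,F$.
\end{setup}

As in \cite{BG}, we use one spinor bundle for all metrics. Fix a smooth metric
$\gamma$ with complex spinor bundle $S$. The unique $\gamma$-symmetric positive
isometry $(TM,\gamma)\to(TM,g)$ turns a smooth $\gamma$-orthonormal frame into a
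$g$-orthonormal frame $(e_i)$ of class $W^{1,p}_\loc$. In the associated
trivialization of $S$, the $e_i$ act by constant skew-Hermitian matrices with
$e_ie_j+e_je_i=-2\delta_{ij}$, and the spinor connection of $g$ is
\[
 \nabla=d+\tfrac14\sum_{i,j}g(\nabla^g e_i,e_j)\,e_ie_j .
\]
Its coefficients lie in $L^p_\loc$ and depend continuously on $g\in W^{1,p}_\loc$.
The usual Leibniz rules hold almost everywhere.

We extend $\nabla$ to $S\otimes V$ by the trivial connection on $V$. Tangent
vectors act on the first factor and $\End(V)$ acts on the second, so these actions
commute. For $t\in[0,1]$ put
\[
 \nabla^t:=\nabla+tF\,dF,\qquad D_t:=\sum_ie_i\nabla^t_{e_i},\qquad
 K:=\sum_{i\ne j}e_ie_j\,dF(e_i)\,dF(e_j).
\]
The connections $\nabla^t$ are metric since $F\,dF$ is skew-Hermitian. Moreover,
\begin{equation}\label{Fparallel}
 \nabla^{1/2}(F\psi)=F\nabla\psi+\tfrac12\,dF\,\psi=F\,\nabla^{1/2}\psi .
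\end{equation}
For smooth $f$ the curvature of $d+tF\,dF$ is $t(1-t)\,dF\wedge dF$. Thus, if $M$
is closed and $g$ and $f$ are smooth, the Schr\"odinger--Lichnerowicz formula
\cite[Theorem II.8.17]{LM} reads
\begin{equation}\label{SL}
 \int_M|D_t\psi|^2=\int_M|\nabla^t\psi|^2
   +\ip{\big(\tfrac14\scal_g+t(1-t)K\big)\psi,\psi},\qquad\psi\in H^1.
\end{equation}
We abbreviate
\[
 Q_t:=\tfrac14n(n-1)+t(1-t)K .
\]

\begin{lemma}\label{algebra}
Let $f$ be differentiable at $x$. Then $|K|\le n(n-1)|\Lambda^2d_xf|$ at $x$.
Suppose that $|\Lambda^2d_xf|\le1$, and that $|d_xf|\le1$ if $n=2$. Then
$Q_t\ge0$ at $x$. If $Q_t\psi=0$ for some $0\ne\psi\in S_x\otimes V$, then
$t=\frac12$, the map $d_xf$ is an isometry, and there is an orthonormal basis
$(e_i)$ of $T_xM$ for which $e_i\,dF(e_i)\psi$ does not depend on $i$.
\end{lemma}

\begin{proof}
The singular value decomposition of $d_xf$ gives an orthonormal basis $(e_i)$ with
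$dF(e_i)=\mu_i\eps_i$, where $\mu_i\ge0$ and the $\eps_i$ are anticommuting
Hermitian involutions of $V$. The operators $T_i:=e_i\eps_i$ are skew-Hermitian,
commute, and satisfy $T_i^2=-1$. So each $T_iT_j$ is a Hermitian involution, and
\[
 K=\sum_{i\ne j}\mu_i\mu_jT_iT_j,\qquad
 Q_t=\sum_{i\ne j}\big(\tfrac14+t(1-t)\mu_i\mu_jT_iT_j\big).
\]
This proves the bound for $K$. If $\mu_i\mu_j\le1$ for all $i\ne j$, every summand
of $Q_t$ is non-negative. Then $Q_t\psi=0$ forces $t=\frac12$, $\mu_i\mu_j=1$ and
$T_iT_j\psi=-\psi$ for all $i\ne j$. It follows that all $\mu_i$ equal $1$, where
for $n=2$ we use $\mu_i\le1$. Applying $T_i$ to the last equation gives
$T_j\psi=T_i\psi$.
\end{proof}

\subsection{Index formulas for smooth data}

For even $n$, let $\omega$ be the chirality involution of $S$. By
\eqref{Fparallel}, the operator $D_{1/2}$ anticommutes with the involution
$\omega F$.

\begin{lemma}\label{index}
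Let $M$ be closed, let $g$ and $f$ be smooth, and let $\deg f\ne0$. Then
$\ker D_t\ne0$ for some $t\in[0,1]$. If $n$ is even, $D_{1/2}$ has non-zero index
with respect to the grading $\omega F$.
\end{lemma}

\begin{proof}
Let $V_0$ be an eigenspace of the unitary map $E_0\cdots E_n$. For even $n$ this
map is central, so $V_0=V$. For odd $n$ the space $V_0$ is preserved by all
$E_aE_b$. In both cases $F(dF)^n=n!\,E_0\cdots E_n\,f^*\mathrm{vol}_{\Sph^n}$, and
therefore
\begin{equation}\label{top}
 \int_M\tr_{V_0}\big(F(dF)^n\big)\ne0 .
\end{equation}

Let $n$ be even. The eigenbundles $W_\pm\subset M\times V$ of $F$ are parallel for
$d+\frac12F\,dF$. They have equal rank, since any $\sum_av^aE_a$ with
$0\ne v\perp f(x)$ interchanges them at $x$. By the Atiyah--Singer theorem
\cite[Theorem III.13.10]{LM}, the index is
\[
 \int_M\hat A(M)\big(\ch W_+-\ch W_-\big)
   =\int_M\hat A(M)\sum_{j\ge1}c_j\tr\big(F(dF)^{2j}\big)
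\]
with non-zero universal constants $c_j$.

Let $n$ be odd. The map $u:=E_0F|_{V_0}$ is unitary and $u^{-1}du=F\,dF$. By the
spectral flow formula \cite[Theorem 2.8]{Get}, the spectral flow of the family
$(D_t)_{t\in[0,1]}$ on $S\otimes V_0$ is
\[
 \int_M\hat A(M)\sum_{j\ge0}c'_j\tr_{V_0}\big((u^{-1}du)^{2j+1}\big)
\]
with non-zero universal constants $c_j'$. Here $(u^{-1}du)^n=\pm F(dF)^n$.

In both sums, the terms of degree less than $n$ are pull-backs of closed forms of
positive degree on $\Sph^n$, so they are exact. Hence the index, respectively the
spectral flow, is a non-zero multiple of \eqref{top}.
\end{proof}

\subsection{From parallel spinors to local isometries}

The next proposition is the central step.

\begin{proposition}\label{local}
In Setup \ref{setup}, assume that $|\Lambda^2df|\le1$ almost everywhere, and that
$|df|\le1$ almost everywhere if $n=2$. Suppose there are $t\in[0,1]$ and
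$0\ne\psi\in H^1_\loc(M,S\otimes V)$ with
\[
 \nabla^t\psi=0,\qquad Q_t\psi=0\qquad\text{almost everywhere.}
\]
Then $f$ is of class $C^1$, and $d_xf$ is an isometry for every $x\in M$. If $g$
is smooth, so is $f$.
\end{proposition}

\begin{proof}
Pointwise identities below hold almost everywhere. As $\nabla^t$ is metric,
$|\psi|$ is a positive constant. By Lemma \ref{algebra}, $t=\frac12$ and $df$ is
an isometry. Since $F$ commutes with $K$ and, by \eqref{Fparallel}, with
$\nabla^{1/2}$, we may replace $\psi$ by a non-zero one of the sections
$(1\pm F)\psi$. So assume that $|\psi|=1$ and $F\psi=\sigma\psi$, with a constant
$\sigma=\pm1$. Then
\begin{equation}\label{two}
 \nabla_X\psi=-\tfrac12F\,dF(X)\psi=\tfrac\sigma2\,dF(X)\psi,\qquad
 \ip{\psi,E_a\psi}=\tfrac\sigma2\ip{\psi,(FE_a+E_aF)\psi}=\sigma f^a .
\end{equation}
As $\psi$ is bounded, the first equation shows that $\psi\in W^{1,p}_\loc$. It
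also shows that $e_i\nabla_{e_i}\psi$ is independent of $i$ for the basis in Lemma
\ref{algebra}. Thus $e_i\nabla_{e_i}\psi=\frac1nD_0\psi$, which is the twistor
equation
\begin{equation}\label{twistor}
 X\cdot D_0\psi=-n\,\nabla_X\psi\qquad\text{for all }X\in TM.
\end{equation}

Fix $a\ne b$, put $B:=E_aE_b$, and define a $2$-form of class $W^{1,p}_\loc$ by
\[
 \Omega(X,Y):=\re\ip{(X\cdot Y+g(X,Y))\psi,\,B\psi}.
\]
The operators $X\cdot Y+g(X,Y)$ and $B$ are skew-Hermitian and commute, and $B$ is
parallel for $\nabla$. So the two terms in the Leibniz rule agree, and with
\eqref{twistor} we obtain
\[
 \sum_i(\nabla_{e_i}\Omega)(X,e_i)
  =2\re\ip{X\cdot D_0\psi+\nabla_X\psi,\,B\psi}
  =-2(n-1)\re\ip{\nabla_X\psi,\,B\psi}.
\]
On the other hand, \eqref{two} and the identity $[dF,B]=2(df^aE_b-df^bE_a)$ give
\[
 2\re\ip{\nabla_X\psi,\,B\psi}=\tfrac\sigma2\ip{\psi,[dF(X),B]\psi}
   =(f^b\,df^a-f^a\,df^b)(X).
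\]
Hence $J:=f^b\,df^a-f^a\,df^b$ is the divergence of a $2$-form. In coordinates,
with indices raised by $g$,
\[
 (n-1)\sqrt{\det g}\;J^j=-\partial_k\big(\sqrt{\det g}\;\Omega^{jk}\big).
\]
Since $\Omega^{jk}$ is antisymmetric, the distribution
$\partial_j(\sqrt{\det g}\,J^j)$ vanishes. This is the conservation law
\begin{equation}\label{law}
 \int_M g\big(f^b\,df^a-f^a\,df^b,\ d\varphi\big)\,d\mu_g=0 .
\end{equation}
It holds for all $\varphi\in C_c^\infty(M)$ and, because $J$ is locally bounded,
for all compactly supported Lipschitz functions $\varphi$. It is trivially true
for $a=b$.

Replace $\varphi$ by $\varphi f^b$ in \eqref{law} and sum over $b$. Using
$\sum_b(f^b)^2=1$, $\sum_bf^b\,df^b=0$ and $\sum_b|df^b|^2=n$, we get
\[
 \int_Mg(df^a,d\varphi)\,d\mu_g=n\int_Mf^a\varphi\,d\mu_g .
\]
In coordinates, this is a scalar elliptic equation in divergence form with H\"older
continuous coefficients and bounded right hand side. Weak $H^1$-solutions of such
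equations are locally of class $C^{1,\alpha}$ \cite[Corollary 8.36]{GT}. So $f$ is
$C^1$, and by continuity $df$ is an isometry everywhere. For smooth $g$, the
equation $-\Delta_gf^a=nf^a$ implies that $f$ is smooth.
\end{proof}

\section{Lipschitz rigidity for low regularity metrics}\label{sec:closed}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $p<\infty$. Choose smooth metrics $g_k\to g$ in $W^{1,p}$, and hence
uniformly. Mollifying $f$ and projecting radially to $\Sph^n$, we find smooth maps
$f_k\to f$, converging uniformly, such that the $df_k$ are uniformly bounded and
converge to $df$ almost everywhere. For large $k$ we have $\deg f_k=\deg f$.

Lemma \ref{index} for $(g_k,f_k)$ gives $t_k\in[0,1]$ and a smooth section
$\psi_k\in\ker D_{t_k}$ with $\int_M|\psi_k|^2d\mu_{g_k}=1$. We may assume
$t_k\to t$. Let $\nabla^{(k)}$ and $Q^{(k)}$ denote $\nabla^{t_k}$ and $Q_{t_k}$
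for the data $(g_k,f_k)$. Then $Q^{(k)}\to Q_t$ boundedly almost everywhere, and
the coefficients of $\nabla^{(k)}$ converge in $L^p$ to those of $\nabla^t$. Put
\[
 I_k:=\int_M|\nabla^{(k)}\psi_k|^2\,d\mu_{g_k},\qquad
 \frac1q:=\frac12-\frac1p .
\]
Since $p>n$, the space $H^1$ embeds in $L^q$. Kato's inequality
$|d|\psi_k||\le|\nabla^{(k)}\psi_k|$ therefore gives
\begin{equation}\label{Lq}
 \|\psi_k\|_{L^q}^2\le C(I_k+1).
\end{equation}
Here and below, $C$ denotes constants independent of $k$.

By Reminder \ref{reminder} and a partition of unity,
\[
 \pair{\scal_g,w}-n(n-1)\int_Mw\,d\mu_g
   =\int_M\big(dw(\alpha_g)+\beta_g\,w\big)\,d\mu_\gamma ,
\]
where the vector field $\alpha_g\in L^p$ and the function $\beta_g\in L^{p/2}$
depend continuously on $g\in W^{1,p}$. For the smooth function $w=|\psi_k|^2$ this
expression is non-negative. Subtract it from the same expression for $g_k$. As
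$|dw|\le2|\psi_k||\nabla^{(k)}\psi_k|$, H\"older's inequality and \eqref{Lq} yield
\begin{align*}
 \int_M\big(\scal_{g_k}-n(n-1)\big)|\psi_k|^2\,d\mu_{g_k}
 &\ge-C\|\alpha_{g_k}-\alpha_g\|_{L^p}\|\psi_k\|_{L^q}I_k^{1/2}
     -\|\beta_{g_k}-\beta_g\|_{L^{p/2}}\|\psi_k\|_{L^q}^2\\
 &\ge-4\eta_k(I_k+1)
\end{align*}
with $\eta_k\to0$. Inserting this in \eqref{SL}, we obtain
\begin{equation}\label{energy}
 (1-\eta_k)I_k+\int_M\ip{Q^{(k)}\psi_k,\psi_k}\,d\mu_{g_k}\le\eta_k .
\end{equation}

The $Q^{(k)}$ are uniformly bounded, so $I_k$ is bounded. By \eqref{Lq} and the
$L^p$-bound on the connection coefficients, $(\psi_k)$ is bounded in $H^1$. A
subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $\psi\ne0$.
The integral in \eqref{energy} tends to $\int_M\ip{Q_t\psi,\psi}\,d\mu_g$, and
$Q_t\ge0$ by Lemma \ref{algebra}. Therefore $Q_t\psi=0$ and $I_k\to0$. Since
$\nabla^{(k)}\psi_k\to\nabla^t\psi$ as distributions, we also have
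$\nabla^t\psi=0$.

By Proposition \ref{local}, $f$ is a local $C^1$-diffeomorphism with isometric
differential. As $M$ is closed and connected and $\Sph^n$ is simply connected, $f$
is a $C^1$-diffeomorphism. It preserves lengths of curves, so it is a metric
isometry.
\end{proof}

\section{Lipschitz rigidity for manifolds with cone-like singularities}
\label{sec:cones}

We again obtain the spinor for Proposition \ref{local} from closed manifolds, this
time from doubles of truncations of $N$. A potential suppresses the second half of
the double, and a Hardy inequality absorbs the resulting error. Throughout this
section $n\ge4$ is even, and $o:=(1,0,\dots,0)\in\Sph^n$.

\subsection{Two integral inequalities}

\begin{lemma}\label{potential}
In the situation of Lemma \ref{index}, let $h\colon M\to\R$ be a Lipschitz
function such that $f\equiv o$ near $\supp h$. Then there is $0\ne\psi\in H^1$ with
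\[
 \int_M|\nabla^{1/2}\psi|^2
   +\ip{\big(\tfrac14\scal_g+\tfrac14K+h^2-|dh|\big)\psi,\psi}\le0 .
\]
\end{lemma}

\begin{proof}
Near $\supp h$ we have $F=E_0$ and $D_{1/2}=D_0$. There the Hermitian involution
$\omega E_1$ anticommutes with both $\omega F$ and $D_{1/2}$. So
$D_{1/2}+h\omega E_1$ is self-adjoint on $H^1$ and odd for the grading $\omega F$.
It has the same index as $D_{1/2}$, because $h\omega E_1\colon H^1\to L^2$ is
compact. By Lemma \ref{index} its kernel contains some $\psi\ne0$. Integration by
parts gives
\[
 0=\int_M|(D_{1/2}+h\omega E_1)\psi|^2
  =\int_M|D_{1/2}\psi|^2+h^2|\psi|^2
     +\ip{\operatorname{grad}h\cdot\omega E_1\psi,\psi},
\]
and the claim follows from \eqref{SL}.
\end{proof}

\begin{lemma}\label{hardy}
Let $(N^n,G)$ be as in Definition \ref{cone}. There are $\rho_0,C>0$ such that,
for all $0<\tau<\rho\le\rho_0$ and all real $u\in H^1(N_\tau)$,
\[
 \int_{\{\tau<r<\rho\}}\frac{u^2}{r^2}
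   \le\frac32\int_{N_\tau}|du|^2+C\rho^2\int_{N_\tau}u^2 .
\]
\end{lemma}

\begin{proof}
Write $d\mu_G=\theta\,r^{n-1}dr\,d\mu_{g_0}$. Since $\theta\to1$ uniformly as
$r\to0$, we can choose $2\rho_0<\min\{\vartheta,1\}$ such that
$\sup\theta\le\frac65\inf\theta$ on $\{r\le2\rho_0\}$. By density we may assume
that $u$ is smooth. Restrict $u$ to a radial line, fix $s\in[\rho_0,2\rho_0]$, and
put $v:=u-u(s)$. Then
\[
 (n-2)\int_\tau^sv^2r^{n-3}dr
  =-v(\tau)^2\tau^{n-2}-2\int_\tau^svv'r^{n-2}dr
  \le2\Big(\int_\tau^sv^2r^{n-3}dr\Big)^{\frac12}
      \Big(\int_\tau^s(u')^2r^{n-1}dr\Big)^{\frac12}.
\]
As $n\ge4$ and $u^2\le\frac54v^2+5u(s)^2$, this implies
\[
 \int_\tau^\rho u^2r^{n-3}dr
   \le\frac54\int_\tau^{2\rho_0}(u')^2r^{n-1}dr+5\rho^2u(s)^2 .
\]
Average over $s$, integrate over $L$, and use $\frac54\cdot\frac65=\frac32$.
\end{proof}

\subsection{Construction of a parallel spinor}

\begin{proposition}\label{conespinor}
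Under the hypotheses of Theorem \ref{maincone}, there is
$0\ne\psi\in H^1_\loc(N,S\otimes V)$ with $\nabla^{1/2}\psi=0$ and $Q_{1/2}\psi=0$.
\end{proposition}

\begin{proof}
If $L=\emptyset$, this was shown in Section \ref{sec:closed}. Otherwise choose
$\delta=\delta_k\to0$ and put $\tau=\tau_k:=e^{-3\pi/2}\delta$.

\smallskip\noindent\emph{The maps.}
On the cone region, let $y$ be the locally constant map whose value is the image
of the corresponding tip. Then $|f-y|\le Cr$. Choose a smooth map
$\tilde f\colon N_\delta\to\R^{n+1}$ with $|\tilde f-f|\le\delta$,
$|d\tilde f|\le C$ and $\|d\tilde f-df\|_{L^1}\le\delta$. Let $\zeta(r)$ be a
smooth cut-off function which is $0$ for $r\le3\delta$ and $1$ for $r\ge4\delta$,
with $|\zeta'|\le2/\delta$. Define a smooth map $f_k\colon N\to\Sph^n$ as follows.
\begin{enumerate}[label=\myicon]
\item On $N_{3\delta}$ it is the radial projection of $y+\zeta(\tilde f-y)$, read
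as $\tilde f$ on $N_{4\delta}$. Here $|df_k|\le C$.
\item On each component of $\{2\delta\le r\le3\delta\}$ it depends only on $r$ and
runs along a smooth path from $o$ to $y$ which is constant near its endpoints. Here
$\Lambda^2df_k=0$.
\item On $\{r\le2\delta\}$ it equals $o$.
\end{enumerate}
Then $f_k\to f$ locally uniformly and, after passing to a subsequence,
$df_k\to df$ almost everywhere. Let $\nabla^{(k)}$ and $Q^{(k)}$ denote
$\nabla^{1/2}$ and $Q_{1/2}$ for the map $f_k$. By Lemma \ref{algebra}, the
$Q^{(k)}$ are uniformly bounded on $N$, and they converge to $Q_{1/2}$ almost
everywhere.

Let $M_k$ be the double of $N_{\tau/2}$, a closed spin manifold. Give it any smooth
metric which agrees with $G$ on $N_\tau$, and extend $f_k$ by the constant $o$ to
$R_k:=M_k\setminus N_\tau$. For large $k$ the maps
$f_k,f\colon(N_{4\delta},\partial N_{4\delta})\to(\Sph^n,U)$ are homotopic, and
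$f_k$ sends the rest of $M_k$ into the union of $U$ and finitely many smooth paths.
Counting preimages of a regular value outside this union shows that
$f_k\colon M_k\to\Sph^n$ has degree $\deg f\ne0$.

\smallskip\noindent\emph{The potentials.}
The function
\[
 h_0(r):=\frac1{2r}\Big(1+\cot\big(\tfrac12\log(r/\tau)\big)\Big),
 \qquad\tau<r\le\delta,
\]
satisfies $h_0'=-h_0^2-\frac1{2r^2}$ and decreases from $+\infty$ to $0$. Choose a
constant $H>0$ with $\frac14\scal+H^2\ge k$ on $R_k$. Define a Lipschitz function
$h$ on $M_k$ to be $0$ on $N_\delta$, $\min\{h_0,H\}$ on $\{\tau<r<\delta\}$, and
$H$ elsewhere. Then $f_k\equiv o$ near $\supp h$, and $h^2-|dh|\ge-\frac1{2r^2}$
almost everywhere on $\{\tau<r<\delta\}$.

\smallskip\noindent\emph{The limit.}
Let $\psi_k$ be the section from Lemma \ref{potential}, with
$\int_{M_k}|\psi_k|^2=1$. Use $\scal_G\ge n(n-1)$ on $N_\tau$, and estimate the
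term $\frac1{2r^2}|\psi_k|^2$ by Kato's inequality and Lemma \ref{hardy} with
$u=|\psi_k|$ and $\rho=\delta$. This gives
\begin{equation}\label{coneenergy}
 \frac14\int_{N_\tau}|\nabla^{(k)}\psi_k|^2
  +\int_{N_\tau}\ip{Q^{(k)}\psi_k,\psi_k}
  +k\int_{R_k}|\psi_k|^2\le C\delta_k^2 .
\end{equation}
As the $Q^{(k)}$ are uniformly bounded, the first integral is bounded and
$\int_{R_k}|\psi_k|^2\to0$. Lemma \ref{hardy} now also shows that
$\int_{\{\tau<r<\rho\}}|\psi_k|^2\le C\rho^2$ for all $\rho\le\rho_0$, so no mass
escapes to the tips. On each fixed $N_\rho$ the $\psi_k$ are eventually bounded in
$H^1$.

Extend $\psi_k|_{N_\tau}$ by zero to $N$. By Rellich's theorem and these bounds, a
subsequence converges weakly in $H^1$ on each $N_\rho$, and strongly in $L^2(N)$,
to a section $\psi$ of $L^2$-norm $1$. The second integral in \eqref{coneenergy}
tends to $\int_N\ip{Q_{1/2}\psi,\psi}$, and $Q_{1/2}\ge0$. Hence $Q_{1/2}\psi=0$
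and the first integral tends to zero, which gives $\nabla^{1/2}\psi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{maincone}}

By Propositions \ref{conespinor} and \ref{local}, $f$ is a smooth local isometry.
So $f^{-1}(P)$ is closed and discrete in $N$, and $N':=N\setminus f^{-1}(P)$ is
connected and dense. Since $\bar N$ is compact, the local diffeomorphism
$f\colon N'\to\Sph^n\setminus P$ is proper, hence a covering. Its target is simply
connected, so it is a diffeomorphism.

Suppose that a point $x\in N$ has the same image as some tip. Let $W$ be a
relatively compact open neighborhood of $x$ in $N$. Points of $N'$ close enough to
that tip lie outside $W$ and are mapped into the open set $f(W)$. This contradicts
the injectivity of $f$ on $N'$. Thus $N'=N$, and $f\colon N\to\Sph^n\setminus P$
is a Riemannian isometry. It extends to an isometry $\bar N\to\Sph^n$ of the metric
completions, so distinct tips have distinct images. \qed

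\end{document}
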